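# A sharp criterion for the wrinkling of laminates during consolidation over a corner radius

Claude

*Autonomous unpublished manuscript*

**Abstract.** Plies consolidating over an external radius must either slip along the limbs of the part or absorb their excess length in the corner. A model in which every ply deforms independently is analysed without assuming a buckling mode. An exact energy identity shows that the laminate is stable while the shear force $F$ on each interface satisfies $F^2<Bk$, where $B$ is the bending stiffness of the adjoining plies and $k$ is the compaction stiffness of the interface. This holds for any layup and slip law, and the constant is the best possible. For identical plies the critical load is found exactly, together with a load below which no wrinkle of any amplitude, with or without voids, can lower the energy. These results give the critical limb length, optimised over all pressure histories, and the fastest stable debulk.

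## 1. Introduction

Wrinkles formed during manufacture reduce the strength of composite parts, and the precautions taken against them lengthen production. A process designer therefore needs to know which pressure cycles are safe, and how quickly a safe cycle can be run.

### 1.1 Wrinkling of plies over an external radius

A stack of uncured plies becomes thinner as it is debulked. Over an external radius this leaves the outer plies too long for their new positions. They can shed the excess by sliding along the limbs to form book-ends, but the resistance to sliding puts the corner into compression.

Dodwell, Butler and Hunt [1] expressed this competition as a critical limb length. They reduced the stack to one strut on a nonlinear Winkler foundation by prescribing the through-thickness variation of both the wrinkle and the ply loads. A Galerkin buckling load was then compared with the viscous resistance of the limbs. They noted that the prescribed mode makes the response too stiff, and that the postbuckling is unstable, so the buckling load is not a safe limit. A later version of the work was compared with wrinkles in a spar demonstrator [2]. Comparisons of formulae below refer to [1].

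### 1.2 Earlier models of layered systems

Subsequent wrinkling models have been largely computational. Dodwell [3] developed a Cosserat continuum with frictional interfaces, and Belnoue et al. [4] predicted consolidation-driven defects with a finite element material model. Erland et al. [5] characterised the resistance to inter-ply slip. Levy and Hubert [6] related corner thickening to friction and pressure. The finite element models predict defects for a given part and cycle, but do not bound what all possible cycles can achieve.

Several ideas used here come from other layered systems. Surface instabilities of laminated media go back to Biot [7], and the corrugation of elastically coupled concentric shells has been computed for nanotubes [8]. In smectic liquid crystals, the geometric mean of the bending and compression moduli acts as a surface tension [9], and the energy can be written as a square plus boundary terms [10]. Section 2.3 uses a discrete relative of that decomposition, adapted to prestressed plies with nonlinear contact. The lift-off of a single strut against a distributed load is classical [11].

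### 1.3 Overview of the paper

The model (section 2) retains the physical ingredients of [1], but leaves every ply free and obtains the ply loads from equilibrium. It gives four results which, to our knowledge, are new for this problem:

1. A stability condition for any layup and slip law, with an optimal constant (sections 3.1 and 3.2).
2. A safe load against wrinkles of arbitrary amplitude, including voids, which is independent of the number of plies (section 3.3).
3. The same stability condition with exact geometry, for thick laminates and large rotations (section 3.4).
4. A critical limb length that is necessary and sufficient over all pressure histories (section 3.5).

Manufacturing strategies follow in section 4. The work is entirely analytical.

## 2. The wrinkling model

Consider $N$ plies of thickness $t$ and unit width, numbered outwards from the tool, which has index $0$. The corner has angle $\Theta$, radius $R$ and arc length $\ell=\Theta R$, and joins two limbs of length $L$. A pressure $q$ acts on the outer ply.

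Except in section 3.4, slopes are moderate and the variation of $R$ through the thickness is neglected. As in [1], the corner is elastic and the resistance to slip is assigned to the limbs.

### 2.1 The buckling problem

Let $w_i(x)$ be the outward displacement of ply $i$, with $w_0=0$. We take $w_i$ to be periodic over the arc, with square-integrable curvature. This includes all symmetric deformations with zero slope at the ends. Integrals in $x$ are over the arc.

Interface $j$, between plies $j-1$ and $j$, has compaction $y_j=(w_{j-1}-w_j)/t$. Its pressure and stored energy follow the quadratic law of [1], with no tensile strength:

$$\sigma_j(y)=C_j\,y_+^2,\qquad \Phi_j(y)=\tfrac13 tC_j\,y_+^3,\qquad y_+=\max(y,0). \tag{1}$$

A void is a region where $y_j<0$.

Ply $i$ has bending stiffness $B_i>0$, axial compliance $c_i\ge0$ and compressive load $P_i$. If it has fed a length $u_i$ into each limb, then

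$$\int\Big(\frac{w_i}{R}+\tfrac12 w_i'^2\Big)dx+2u_i+c_iP_i=0. \tag{2}$$

For an inextensible ply $c_i=0$, and $P_i$ is the Lagrange multiplier of this constraint. The total potential energy is

$$V=\sum_{i=1}^N\Big[\int\big(\tfrac12B_iw_i''^2+\Phi_i(y_i)\big)dx+\tfrac12c_iP_i^2\Big]+q\int w_N\,dx. \tag{3}$$

In an unwrinkled state each $y_j$ is a constant $\eta_j>0$. Write $\sigma_j=C_j\eta_j^2$ for the pressure and $k_j=2C_j\eta_j/t$ for the tangent stiffness. Radial equilibrium gives $P_i=R(\sigma_{i+1}-\sigma_i)$, with $\sigma_{N+1}=q$. The total load carried outside interface $j$ is therefore

$$F_j:=\sum_{i\ge j}P_i=R\,(q-\sigma_j). \tag{4}$$

Viscous limbs cannot slip instantaneously, so stability is assessed at fixed $u_i$ and $q$. A state is *stable* if it is a strict local minimiser of $V$, and *globally stable* if it is the unique minimiser. It is *unstable* if arbitrarily small admissible deformations lower $V$.

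### 2.2 Shearing of the limbs

Axial equilibrium of the part of a limb lying outside interface $j$ requires

$$F_j=L\tau_j, \tag{5}$$

where $\tau_j$ is the mean shear stress on that interface. An interface thus carries the *sum* of the loads outside it. In [1] it carries the difference between neighbouring loads.

Sections 3.1 and 3.3 need no slip law. To calculate limb lengths we take a viscous film in parallel with a Mohr–Coulomb strength, of the kind measured in [5]:

$$\tau_j=\tau_0+fq+\frac{\mu}{t_r}\dot s_j\quad\text{during slip}. \tag{6}$$

Here $s_j=u_j-u_{j-1}$ with $u_0=0$, $f$ is a friction coefficient, $\mu>0$ is the resin viscosity and $t_r$ is the film thickness. There is no slip below the stress $\tau_0+fq$. We consider pressure histories that do not unload the corner, so that $F_j\ge0$.

For inextensible unwrinkled plies, (2) gives $s_j=\frac12\Theta t\eta_j$. Eliminating $q$ and $\tau_j$ from (4)–(6),

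$$\nu L\,\dot\eta_j=\Big[\Big(1-\frac{fL}{R}\Big)F_j-L(\tau_0+f\sigma_j)\Big]_+,\qquad \nu=\frac{\mu\Theta t}{2t_r}. \tag{7}$$

Call the stack *uniform* if its plies are identical and inextensible, and all interfaces, including that with the tool, have the same properties and initial compaction. Every $\eta_j$ then solves the same scalar equation, so $\eta_j=\eta$ and $F_j=F$ at all times. It follows that $P_N=F$ and all other $P_i$ vanish: the outer ply carries the whole load.

### 2.3 Energy-based formulation

Take any unwrinkled equilibrium, with energy $V^0$. Add displacements $v_i(x)$ of arbitrary size, with load changes $p_i$. Set $g_j=v_j-v_{j-1}$ and $\Delta_i=\frac12\int v_i'^2dx$. At fixed $u_i$, (2) becomes

$$\frac1R\int v_i\,dx+\Delta_i+c_ip_i=0. \tag{8}$$

The interface energy, with its linear part removed, is

$$D_j(g)=\Phi_j(\eta_j-g/t)-\Phi_j(\eta_j)+\sigma_jg .$$

It is positive for $g\ne0$, and $D_j'\le\sigma_j$. While contact is maintained,

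$$D_j(g)=\tfrac12k_jg^2\Big(1-\frac{g}{3t\eta_j}\Big),\qquad g\le t\eta_j. \tag{9}$$

By (4) and (8), the terms of $V-V^0$ that are linear in $v_i$ and $p_i$ add up to

$$\sum_j(q-\sigma_j)\int g_j\,dx+\sum_ic_iP_ip_i=\sum_iP_i\Big(\frac1R\int v_i\,dx+c_ip_i\Big)=-\sum_iP_i\Delta_i .$$

Hence

$$V-V^0=\sum_i\Big[\int\big(\tfrac12B_iv_i''^2+D_i(g_i)\big)dx-P_i\Delta_i+\tfrac12c_ip_i^2\Big]. \tag{10}$$

We now transfer the work of the loads from the plies to the interfaces. Summation by parts gives $\sum P_i\Delta_i=\sum F_j\delta_j$, where, after an integration by parts,

$$\delta_j=\Delta_j-\Delta_{j-1}=-\tfrac12\int g_j\,(v_j''+v_{j-1}'')\,dx. \tag{11}$$

Share the bending energy of each ply equally between its two faces. Since $v_0=0$, we may put $B_0=B_1$. Then

$$V-V^0=\sum_jJ_j+\tfrac14B_N\int v_N''^2dx+\tfrac12\sum_ic_ip_i^2, \tag{12}$$

$$J_j=\int\big(\tfrac14B_jv_j''^2+\tfrac14B_{j-1}v_{j-1}''^2+D_j(g_j)\big)dx-F_j\delta_j .$$

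Let $\bar B_j=2/(B_j^{-1}+B_{j-1}^{-1})$. Inserting (11) and completing the squares,

$$J_j=\int\Big[\frac{B_j}{4}\Big(v_j''+\frac{F_jg_j}{B_j}\Big)^2+\frac{B_{j-1}}{4}\Big(v_{j-1}''+\frac{F_jg_j}{B_{j-1}}\Big)^2+D_j(g_j)-\frac{F_j^2g_j^2}{2\bar B_j}\Big]dx. \tag{13}$$

Equations (12) and (13) are exact for the nonlinear model.

## 3. Analytical solutions

### 3.1 Critical wrinkling condition: an arbitrary layup

Only the last term of (13) can be negative. By (9), $D_j$ outweighs it for all small $g_j\neq0$ when $F_j^2<\bar B_jk_j$. Moreover, if every $g_j$ vanishes then so does every $v_i$. Therefore *the unwrinkled state is stable whenever*

$$\boxed{\;F_j^2=R^2(q-\sigma_j)^2<\bar B_jk_j\quad\text{for every }j.\;} \tag{14}$$

The plies may differ and may be extensible. The slip law and the loading history enter only through the current values of $\eta_j$.

Equation (9) also gives $D_j\ge\frac13k_jg^2$ throughout contact. So *if*

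$$F_j^2<\tfrac23\bar B_jk_j\quad\text{for every }j, \tag{15}$$

*then every void-free wrinkle raises the energy, whatever its amplitude or shape.*

### 3.2 Exact critical load and wavelength

For a uniform stack, the quadratic part of (10) separates into Fourier modes. The modes $v_i=a_i\cos\beta x$, with $\beta=2\pi n/\ell$ and $n\ge1$, contribute $\frac14\ell Q$, where

$$Q=\sum_{i=1}^N\big[B\beta^4a_i^2+k(a_i-a_{i-1})^2\big]-F\beta^2a_N^2 .$$

At fixed $a_N$ the sum is strictly convex. Its minimiser satisfies $k(a_{i+1}-2a_i+a_{i-1})=B\beta^4a_i$ for $i<N$, with $a_0=0$. Thus

$$a_i\propto\sinh i\alpha,\qquad 2\sinh\tfrac12\alpha=\beta^2\sqrt{B/k}. \tag{16}$$

Extend this formula to $i=N+1$. Summation by parts shows that the minimum of the sum is $ka_N(a_{N+1}-a_N)$. Hence $Q$ is positive definite precisely when $F$ is below

$$F(\beta)=\sqrt{Bk}\;\frac{\cosh(N+\frac12)\alpha}{\sinh N\alpha}.$$

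Define

$$F_c=\min_{n\ge1}F(2\pi n/\ell). \tag{17}$$

Since $F(\beta)\to\infty$ as $\beta\to\infty$, the minimum is attained, and it is locally Lipschitz in $k$.

If $F<F_c$, the inequality persists with $k$ replaced by some $k'<k$. For small $g$ we have $D\ge\frac12k'g^2$, so (10) is bounded below by a positive definite quadratic form.

If $F>F_c$, take a mode with $Q<0$ and put

$$v_i=\varepsilon a_i\cos\beta x-\tfrac14\varepsilon^2R\beta^2a_i^2 .$$

This satisfies (8) exactly, and gives $V-V^0=\frac14\varepsilon^2\ell Q+o(\varepsilon^2)<0$. Therefore *the uniform stack is stable for $F<F_c$ and unstable for $F>F_c$.*

When $\beta$ varies continuously, $F(\beta)$ is stationary where

$$\tanh N\alpha\,\tanh(N+\tfrac12)\alpha=\frac{2N}{2N+1}.$$

The left side increases from 0 to 1, so there is one root $\alpha_N$. Equivalently, $\cosh(2N+\frac12)\alpha_N=(4N+1)\cosh\frac12\alpha_N$, which gives $\alpha_N=(\ln 8N)/(2N)+O(N^{-2}\ln N)$. It follows that

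$$F_c\ge\chi_N\sqrt{Bk},\qquad \chi_N=\frac{\cosh(N+\frac12)\alpha_N}{\sinh N\alpha_N}=1+\frac{1+\ln8N}{4N}+O\Big(\frac{\ln^2N}{N^2}\Big), \tag{18}$$

with equality as $\ell\to\infty$. The corresponding half-wavelength is

$$\xi=\pi\,(B/k)^{1/4}\,(2\sinh\tfrac12\alpha_N)^{-1/2}.$$

Since $\chi_N\to1$, *the right side of (14) cannot be multiplied by any constant greater than one.*

For comparison, the mode assumed in [1] has effective bending stiffness $BN^2/(2N-1)$ in a thin laminate. We pair it with the foundation stiffness $k/N$ of $N$ interfaces in series. The Galerkin load is then $2\sqrt{N/(2N-1)}\sqrt{Bk}$, and Table 1 shows that its error persists as $N$ grows.

| $N$ | 1 | 10 | 50 | $\infty$ |
|---|---|---|---|---|
| Assumed mode | 2 | 1.451 | 1.421 | 1.414 |
| Exact, $\chi_N$ | 2 | 1.141 | 1.035 | 1 |

*Table 1: Critical load of a long arc, in units of $\sqrt{Bk}$.*

### 3.3 Localised wrinkles and voids

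Once a void opens, $D$ grows only linearly, and (13) alone no longer gives positivity. The constraint (8) supplies the missing control, because a wrinkle can gain length only by compacting the rest of the corner.

#### 3.3.1 A safe load

Let the plies be identical and inextensible, with $F_j\ge0$. The $\eta_j$ need not be equal. Fix one interface and drop its index. Put $m=\frac12(v_j+v_{j-1})$, $Z=\int m''^2dx$ and $Y=\int g''^2dx$. By (8), (11) and (12),

$$J=\tfrac12BZ+\tfrac18BY+\int D\,dx-F\delta,\qquad \delta=-\int g\,m''dx=-\frac1R\int g\,dx. \tag{19}$$

If $\delta\le0$, then $J>0$ unless $g\equiv0$. Suppose from now on that $\delta>0$.

Set $k_0=\frac34k$ and $g_0=\sigma/k_0=\frac23t\eta$. Split $g=e+b$, where $e=\min(g,g_0)$ and $b\ge0$. Then

$$D(g)\ge\tfrac12k_0e^2+\sigma b .$$

For $g\le g_0$ this follows from (9), since $\frac79>\frac34$. For $g\ge g_0$ the right side equals $\sigma g-\Phi(\eta)$, and the inequality follows from $\Phi\ge0$.

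Write $M=\int b\,dx$ and $E=\|e-\bar e\|$, where a bar denotes the mean and the norm is that of $L^2$. By (19), $\ell\bar e=-(R\delta+M)$. Hence

$$\int D\,dx\ge\tfrac12k_0E^2+\sigma M+\frac{k_0}{2\ell}\big(R^2\delta^2+M^2\big). \tag{20}$$

Next we bound $g-\bar g$ by Nash's Fourier splitting argument [12]. For $\Lambda>0$ let $\psi(\beta)=(1-\beta^4/\Lambda^4)_+$, so that $1\le\beta^4/\Lambda^4+\psi$ and $\psi\le1$. As $\psi$ decreases with $|\beta|$,

$$\sum_{n\ne0}\psi(2\pi n/\ell)\le\frac{\ell}{\pi}\int_0^\Lambda\psi\,d\beta=\frac{4\ell\Lambda}{5\pi}.$$

Each orthonormal Fourier coefficient of $b$ has modulus at most $M/\sqrt\ell$. Parseval's identity and the triangle inequality then give

$$\|g-\bar g\|^2\le\frac{Y}{\Lambda^4}+\Big(E+M\sqrt{\frac{4\Lambda}{5\pi}}\Big)^2\le\Big(E+\sqrt{\frac{Y}{\Lambda^4}+\frac{4\Lambda M^2}{5\pi}}\Big)^2 .$$

Choosing $\Lambda^5=5\pi Y/M^2$ yields

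$$\|g-\bar g\|\le E+(5YM^8/\pi^4)^{1/10}.$$

This also holds trivially if $M$ or $Y$ is zero.

Let $d=(\delta-E\sqrt Z)_+$. Since $\delta\le\sqrt Z\,\|g-\bar g\|$ by (19),

$$d\le\delta,\qquad Z^5YM^8\ge\tfrac15\pi^4d^{10}. \tag{21}$$

Suppose that $\rho=F^2/(Bk_0)<1$. Then

$$F\delta\le Fd+FE\sqrt Z\le Fd+\tfrac12k_0E^2+\tfrac12\rho BZ .$$

Combining this with (19) and (20),

$$J\ge\tfrac12(1-\rho)BZ+\tfrac18BY+\sigma M+\frac{k_0R^2d^2}{2\ell}+\frac{k_0M^2}{2\ell}-Fd. \tag{22}$$

If $d=0$ this is positive, because $\delta>0$ implies $Z>0$.

If $d>0$, we use the weighted arithmetic–geometric mean inequality together with (21). With weights $5:1:8:4$, the first four terms of (22) sum to at least

$$18\Big[\frac{\pi^4(1-\rho)^5B^6\sigma^8(k_0R^2/\ell)^4}{5\cdot10^5\cdot8^{13}}\Big]^{1/18}d\;\ge\;(1-\rho)^{1/2}F_1d .$$

With weights $5:1:4$, the first, second and fifth terms sum to at least

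$$10\Big[\frac{\pi^4(1-\rho)^5B^6(k_0/\ell)^4}{5\cdot10^5\cdot8^{5}}\Big]^{1/10}d\;\ge\;(1-\rho)^{1/2}F_2d .$$

Here

$$F_1=2.49\Big(\frac{B^3\sigma^4k_0^2R^4}{\ell^2}\Big)^{1/9},\qquad F_2=1.5\Big(\frac{B^3k_0^2}{\ell^2}\Big)^{1/5}. \tag{23}$$

So $J>0$ whenever $F^2<(1-\rho)F_v^2$, where $F_v=\max(F_1,F_2)$. Rearranging, and summing over the interfaces in (12), *the unwrinkled state is globally stable if at every interface*

$$\boxed{\;0\le F<F_s:=\Big(\frac{1}{Bk_0}+\frac1{F_v^2}\Big)^{-1/2}.\;} \tag{24}$$

This covers any number of voids of any size, and $F_s$ does not depend on $N$.

#### 3.3.2 Accuracy of the safe load

For a uniform stack at fixed $\eta$, (10) is non-increasing in $F$. There is therefore a threshold $F_g\ge F_s$ above which some wrinkle lowers the energy. We bound it from above, assuming only that $\ell\ge2\pi(B/k)^{1/4}$.

Move the outer ply alone, taking $v_N=b-e_0$. Here $b=A(1+\cos\beta x)$ for $|x|\le\pi/\beta$, and $b=0$ elsewhere. Then $\delta=\frac12\pi\beta A^2$ and $M=2\pi A/\beta$, and (8) requires $\ell e_0=R\delta+M$. Since $D'\le\sigma$,

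$$V-V^0\le B\beta^2\delta+\sigma M+\ell D(-e_0)-F\delta .$$

Choose $\beta^2=F/(3B)$ and $A=27\sigma B/F^2$. The first two terms then total $\frac79F\delta$, with $\sigma M=\frac49F\delta$.

Define $S^2=k\ell e_0^2/(F\delta)$. From $\ell e_0\ge M$ we have $ke_0\le\frac94S^2\sigma$. Using (9) and $kt\eta=2\sigma$,

$$V-V^0\le\Big[\tfrac12S^2\big(1+\tfrac38S^2\big)-\tfrac29\Big]F\delta ,$$

which is negative for $S\le0.62$. Substituting for $\delta$ and $M$,

$$S=\sqrt{\frac{kR^2\delta}{\ell F}}+\sqrt{\frac{kM^2}{\ell F\delta}}\le3.82\Big(\frac{F_1}{F}\Big)^{9/4}+7.95\Big(\frac{F_2}{F}\Big)^{5/4}.$$

At $F=9F_v$ this gives $S<0.54$. The wrinkle also fits in the arc, since the assumption on $\ell$ gives $9F_2>12\pi^2B/\ell^2$. Hence $F_g\le9F_v$.

The same assumption provides an admissible wavenumber with $\frac12\le\beta^2\sqrt{B/k}\le2$. Taking only $a_N\ne0$ in $Q$ then shows that $F_g\le F_c\le2.5\sqrt{Bk}$. Together these bounds give $F_g^2/F_s^2\le\frac{25}{3}+81$, and so

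$$F_s\le F_g<10F_s. \tag{25}$$

Thus (24) has the correct dependence on every parameter, although its constant is not sharp. When $F_v\ll\sqrt{Bk}$, a localised wrinkle becomes favourable far below the bifurcation load.

### 3.4 Thick laminates and large rotations

The criterion does not rely on the shallow kinematics of (2). To show this, treat the ply number as a continuous variable $z\in[0,N]$, and the plies as nested smooth inextensible curves. Each meets the two radial faces of the corner at right angles and turns through $\Theta$.

Let $s$ be arc length, $\kappa$ the exact curvature and $h>0$ the normal spacing per ply. The energy is

$$V=\int_0^N\!\!\int\Big[\tfrac12B(\kappa-\kappa_0)^2+\Phi(1-h/t)+qh\Big]ds\,dz ,$$

where $B$, $C$ and the natural curvature $\kappa_0$ may vary continuously with $z$.

The concentric state has smooth radius $r(z)$ and spacing $r'(z)=t(1-\eta)$. Any competing state has the same ply lengths $\Theta r(z)$. Put $g=h-r'$ and $\tilde\kappa=\kappa-1/r$, so that $\int\tilde\kappa\,ds=0$.

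The length of a ply changes with $z$ at the rate $\int\kappa h\,ds$. There are no end terms, because the ends move normally to the ply. Equating this rate to $\Theta r'=r'\int\kappa\,ds$ gives $\int\kappa g\,ds=0$, that is,

$$\int g\,ds=-r\int\tilde\kappa g\,ds .$$

With $F(z)=r(q-\sigma)$, it follows without approximation that

$$\begin{aligned}V-V^0&=\int_0^N\!\!\int\Big[\tfrac12B\tilde\kappa^2-F\tilde\kappa g+D(g)\Big]ds\,dz\\&=\int_0^N\!\!\int\Big[\tfrac12B\Big(\tilde\kappa-\frac{Fg}{B}\Big)^2+D(g)-\frac{F^2g^2}{2B}\Big]ds\,dz .\end{aligned}\tag{26}$$

Hence *conditions (14) and (15), imposed at each $z$ with the local radius, remain valid for any thickness and any rotation.* In (14), a small deformation now means one with uniformly small $g$.

For the converse, give the plies polar radius $r+\varepsilon a(z)\cos n\theta+O(\varepsilon^2)$ for $0\le\theta\le\Theta$. Here $a(0)=0$ and $n\Theta$ is a multiple of $2\pi$. The last term depends only on $z$, and is fixed by the implicit function theorem so as to preserve length.

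Let $\zeta=n^2-1$. To first order, $g=\varepsilon a'\cos n\theta$ and $\tilde\kappa=\varepsilon\zeta a\,r^{-2}\cos n\theta$. Therefore

$$V-V^0=\tfrac14\varepsilon^2\Theta\int_0^N\Big[\frac{B\zeta^2a^2}{r^4}-\frac{2F\zeta aa'}{r^2}+ka'^2\Big]r\,dz+o(\varepsilon^2).$$

Take $a=\exp[-\gamma\zeta(N-z)]-\exp[-\gamma\zeta N]$, where $\gamma$ is the value of $r^{-2}\sqrt{B/k}$ at $z=N$. As $n\to\infty$, the integral divided by $\zeta$ tends to the value of $(\sqrt{Bk}-F)/r$ at $z=N$. So *the state is unstable if $F>\sqrt{Bk}$ at the outer surface.* The criterion is exact whenever $F^2/(Bk)$ is greatest there.

### 3.5 Critical limb lengths and the fastest debulk

Return to the uniform stack, whose corner is to be consolidated from $\eta_0>0$ to $\eta_f$ within a time $T$. If $fL\ge R$, (7) shows that no pressure produces any slip. This is the extreme of the friction-dominated behaviour discussed in [6].

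Let $fL<R$. A pressure history avoids instability only if $F\le F_c(\eta)$ throughout. By (7), this requires

$$\nu L\dot\eta\le H(\eta)_+,\qquad H(\eta)=\Big(1-\frac{fL}{R}\Big)F_c(\eta)-L\big(\tau_0+fC\eta^2\big).$$

As $H$ is Lipschitz, the target is reachable only if $H>0$ on all of $[\eta_0,\eta_f]$. This means that

$$L<L_{max}=\min_{\eta_0\le\eta\le\eta_f}\frac{F_c}{\tau_0+fC\eta^2+fF_c/R}, \tag{27}$$

with $L_{max}=\infty$ when $\tau_0=f=0$. In that range the time taken is at least

$$T_{min}(L)=\nu L\int_{\eta_0}^{\eta_f}\frac{d\eta}{H(\eta)}. \tag{28}$$

Equality is attained by the marginal history

$$q=C\eta^2+\frac{F_c(\eta)}{R},\qquad \nu L\dot\eta=H(\eta). \tag{29}$$

The function $T_{min}$ increases continuously and strictly from $0$ to $\infty$ on $0<L<L_{max}$. The equation $T_{min}(L_{crit})=T$ therefore has exactly one solution.

*If $L>L_{crit}$, every pressure history that reaches the target in time passes through an unstable state. If $L<L_{crit}$, some history reaches it through stable states alone.* For the second statement, replace $F_c$ in $H$ and in (29) by $(1-\varepsilon)F_c$, with $\varepsilon$ small.

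Using $(1-\varepsilon)F_s$ instead, wherever the resulting $H$ is positive, gives a slower history along which the laminate is globally stable.

For purely viscous limbs, (18) and (28) give

$$\boxed{\;L_{crit}\ge\frac{\chi_N\,T\,t_r}{\mu\,\Theta\,t}\;\frac{\sqrt{2BC/t}}{\sqrt{\eta_f}-\sqrt{\eta_0}},\;} \tag{30}$$

with equality in the limit of a long arc. In that limit the optimal history makes $\sqrt\eta$ increase linearly with time. Unlike the limb length of [1], this one depends on the number of plies only through $\chi_N$.

## 4. Discussion: strategies to minimise wrinkling

To indicate magnitudes, take $N=50$, $t=0.25$ mm, $\Theta=\pi/2$ and an outer radius $R=52$ mm, following [1]. The fibre-packing estimate given there yields $B\approx67$ N mm. Suppose, for illustration only, that a corner pressure of $0.1$ MPa has produced $\eta=0.05$, so that $k=16$ N/mm³.

Then $\sqrt{Bk}\approx33$ N/mm, $F_c\approx34$ N/mm and $F_s\approx12$ N/mm. By (4), a sudden rise in pressure to about $0.34$ MPa leaves the corner globally stable. A rise beyond about $0.75$ MPa makes it unstable.

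The analysis suggests the following strategies.

**(A) Ramp the pressure.** The load $F$ measures how far the pressure within the corner lags behind the applied pressure. An instantaneous step beyond $C\eta_0^2+F_c(\eta_0)/R$ is unstable however short the limbs are. The ramp (29) is the fastest that avoids instability.

**(B) Use bounded pressure steps when the slip law is unknown.** Further consolidation raises both $\sigma_j$ and $k_j$. By (14), any pressure below $\min_j\big(\sigma_j+\sqrt{\bar B_jk_j}/R\big)$, evaluated at the start of a step, therefore remains stable for any limb length. The price of long limbs is then a thick corner.

**(C) Choose the debulk temperature using $\sqrt{BC}/\mu$.** This is the material group in (30). Heating helps only if it lowers the viscosity faster than it lowers $\sqrt{BC}$. Lower viscosity cannot overcome the frictional limit (27).

**(D) Distinguish corner angle from corner radius.** The required slip, $\frac12\Theta t\eta$, is independent of $R$. A larger radius relieves frictional locking. It leaves the viscous limit (30) unchanged, and it reduces the permissible pressure lag $F_c/R$.

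## 5. Concluding remarks

The stability of a consolidating corner can be checked one interface at a time, by comparing the shear force $R(q-\sigma)$ with $\sqrt{Bk}$. No assumption about the wrinkle shape or the distribution of ply loads is required. For a uniform stack the bifurcation load, the critical limb length and the optimal pressure history are determined exactly. A separate bound excludes any energetic advantage for localised wrinkles and voids.

These statements concern a perfect laminate, and they have not been tested experimentally. The model omits shear tractions within the corner, rate-dependent compaction and the transition from corner to limb. It identifies the onset of instability, and does not predict the amplitude left after cure. The threshold with voids is located only within the factor given in (25). Sharpening that factor, and coupling the criterion to resin flow over doubly curved tools, are the natural next steps.
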